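# Fractional Programming for Reciprocal Beamforming: The Convergence Question for the Max-SINR Algorithm

Claude

*Autonomous unpublished manuscript*

*Abstract*—**The Max-SINR algorithm designs the beamformers of a multiantenna interference network by maximizing the signal-to-interference-plus-noise ratios (SINRs) alternately in the network and in its reciprocal. Whether it always converges has been open since 2008. This paper answers the question in the negative and determines which interference topologies guarantee convergence. Each step of the algorithm computes the auxiliary variable of the quadratic transform of fractional programming and then discards its length. If every terminal has at most one interfering link, the transform yields an ascent inequality, and the iterates always converge. For every other topology, with at least two antennas per terminal, they oscillate on an open set of channels. In particular, an explicit three-user network with two antennas per terminal oscillates from almost every starting point. With four or more users, oscillation can persist at all high powers. The paper further shows that deciding convergence is PSPACE-hard and that finding an approximate fixed point is PPAD-hard.**

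## I. Overview

RECIPROCITY allows the terminals of a wireless network to design their beamformers without a central controller. The best-known method of this kind is the Max-SINR algorithm of Gomadam, Cadambe, and Jafar [2]. Each receiver selects the filter that maximizes its SINR. The direction of communication is then reversed, with these filters serving as beamformers, and the procedure repeats. The algorithm is a standard benchmark for multiple-input multiple-output (MIMO) interference networks [3], [4].

Despite its wide use, the algorithm has no convergence proof [3]–[5]. The companion algorithm in [2] decreases the total interference leakage at every step, but no such function is known for Max-SINR. Park, Sung, and Poor [6] analyze its behavior near interference-alignment solutions at high signal-to-noise ratio (SNR). Wilson and Veeravalli [5] obtain a convergent variant by inserting a power control step. The weighted minimum mean-square-error algorithm [7] has convergence guarantees, but it is also a different iteration. To our knowledge, neither a general proof nor a rigorous counterexample has been given for the original algorithm.

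This paper relates the question to fractional programming (FP). The *quadratic transform* of Shen and Yu [1] expresses a ratio as the maximum of a concave quadratic in an auxiliary variable. Max-SINR turns out to be an alternation of such transforms in which every auxiliary variable is rescaled to unit length. This viewpoint gives an ascent inequality for the convergence proof when the rescaling is harmless, and we construct channels for which the rescaling is fatal. The main results are as follows:

- *Convergence:* If each receiver hears at most one interferer and each transmitter disturbs at most one receiver, the beamformers converge. This covers all two-user networks with one stream per user.

- *Oscillation:* Every other topology admits an open set of channels on which the algorithm oscillates. Failure therefore has positive probability under Rayleigh fading. For four or more two-antenna users, this probability does not vanish as the SNR grows.

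- *Complexity:* The algorithm can simulate any Boolean network. Deciding its convergence is PSPACE-hard, and computing an approximate fixed point by any method is PPAD-hard.

Vectors and matrices are written in boldface. The symbols $(\cdot)^\top$ and $(\cdot)^\dagger$ stand for transpose and conjugate transpose, and $\|\cdot\|$ for the Euclidean or spectral norm. The $a$th entry of $\mathbf v_k$ is $v_{k,a}$. The standard basis vectors are $\mathbf e_a$, and $\mathbf E_{ab}=\mathbf e_a\mathbf e_b^\top$. The sign $\propto$ means equality up to a nonzero scalar.

## II. Max-SINR Algorithm and Fractional Programming

This section states the algorithm and then relates it to the quadratic transform.

### A. Problem Statement

Consider $K$ transmitter-receiver pairs, each carrying one stream at power $P$ over unit-variance noise. Put $\nu=1/P$. Let $\mathbf H_{kj}$ be the channel from transmitter $j$ to receiver $k$. Let $\mathbf V=\{\mathbf v_k\}$ and $\mathbf U=\{\mathbf u_k\}$ be the unit-norm transmit and receive beamformers. The interference-plus-noise covariances in the two directions are

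$$\mathbf B_k=\nu\mathbf I+\sum_{j\ne k}\mathbf H_{kj}\mathbf v_j\mathbf v_j^\dagger\mathbf H_{kj}^\dagger,\qquad \bar{\mathbf B}_k=\nu\mathbf I+\sum_{j\ne k}\mathbf H_{jk}^\dagger\mathbf u_j\mathbf u_j^\dagger\mathbf H_{jk}.\tag{1}$$

The forward and reverse SINRs are

$$\gamma_k=\frac{|\mathbf u_k^\dagger\mathbf H_{kk}\mathbf v_k|^2}{\mathbf u_k^\dagger\mathbf B_k\mathbf u_k},\qquad \bar\gamma_k=\frac{|\mathbf u_k^\dagger\mathbf H_{kk}\mathbf v_k|^2}{\mathbf v_k^\dagger\bar{\mathbf B}_k\mathbf v_k}.\tag{2}$$

---

**Algorithm 1: Max-SINR [2]**

**Step 0:** Choose $\mathbf V$ with $\mathbf H_{kk}\mathbf v_k\neq\mathbf 0$ for all $k$.

**Repeat**

**Step 1:** Set $\mathbf u_k=\mathbf B_k^{-1}\mathbf H_{kk}\mathbf v_k/\|\mathbf B_k^{-1}\mathbf H_{kk}\mathbf v_k\|$ for all $k$.

**Step 2:** Set $\mathbf v_k=\bar{\mathbf B}_k^{-1}\mathbf H_{kk}^\dagger\mathbf u_k/\|\bar{\mathbf B}_k^{-1}\mathbf H_{kk}^\dagger\mathbf u_k\|$ for all $k$.

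---

A point satisfying the condition in Step 0 is called *admissible*. After each of Steps 1 and 2, the number $\mathbf u_k^\dagger\mathbf H_{kk}\mathbf v_k$ is real and positive, so the iteration remains well defined.

The phase of a beamformer has no effect on any SINR. We therefore identify $\mathbf v_k$ with the projector $\mathbf v_k\mathbf v_k^\dagger$ and regard one iteration as a map $T$ on the product $\mathcal V$ of complex projective spaces. The algorithm *converges* if its iterates have a limit in $\mathcal V$. A *random start* draws the $\mathbf v_k$ independently and uniformly.

A *topology* $\mathcal E$ is a set of pairs $(k,j)$ with $k\ne j$. A channel has topology $\mathcal E$ if all cross matrices $\mathbf H_{kj}$ outside $\mathcal E$ are zero. We call $\mathcal E$ a *matching* if no two of its pairs share a receiver and no two share a transmitter.

### B. Quadratic Transform

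Let $\mathbf B$ be positive definite, let $\mathbf a\ne\mathbf 0$, and put $\mathbf y^\star=\mathbf B^{-1}\mathbf a$. The multidimensional quadratic transform [1, Theorem 2] rests on the identity

$$2\mathrm{Re}\{\mathbf y^\dagger\mathbf a\}-\mathbf y^\dagger\mathbf B\mathbf y=\mathbf a^\dagger\mathbf B^{-1}\mathbf a-(\mathbf y-\mathbf y^\star)^\dagger\mathbf B(\mathbf y-\mathbf y^\star).\tag{3}$$

The last term measures how much an SINR gains in one update.

*Lemma 1 (Ascent Inequality):* Suppose that $\nu\mathbf I\preceq\mathbf B\preceq\Lambda\mathbf I$ with $\nu>0$. The ratio $\gamma(\mathbf w)=|\mathbf w^\dagger\mathbf a|^2/\mathbf w^\dagger\mathbf B\mathbf w$ is maximized by $\mathbf w^\star=\mathbf y^\star/\|\mathbf y^\star\|$. Moreover, every unit vector $\mathbf w$ with $\mathbf w^\dagger\mathbf a>0$ satisfies

$$\log\gamma(\mathbf w^\star)-\log\gamma(\mathbf w)\ \ge\ \frac{\nu}{4\Lambda}\|\mathbf w-\mathbf w^\star\|^2.\tag{4}$$

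*Proof:* Substitute $\mathbf y=c\mathbf w$ in (3), with $c=\mathbf w^\dagger\mathbf a/\mathbf w^\dagger\mathbf B\mathbf w$. The left side becomes $\gamma(\mathbf w)$, and $\mathbf a^\dagger\mathbf B^{-1}\mathbf a=\gamma(\mathbf w^\star)$. Hence

$$\gamma(\mathbf w^\star)-\gamma(\mathbf w)\ge\nu\|c\mathbf w-\mathbf y^\star\|^2.$$

If $c>0$, the triangle inequality gives $\|\mathbf w-\mathbf w^\star\|\le2\|c\mathbf w-\mathbf y^\star\|/\|\mathbf y^\star\|$. Now divide by $\gamma(\mathbf w^\star)\le\Lambda\|\mathbf y^\star\|^2$ and use $\log x\ge1-1/x$. ∎

### C. Connection with Block Coordinate Ascent

Consider the following function of unconstrained vectors:

$$f_q(\mathbf V,\mathbf Y)=\sum_k\Big(2\mathrm{Re}\{\mathbf y_k^\dagger\mathbf H_{kk}\mathbf v_k\}-\nu\|\mathbf y_k\|^2-\nu\|\mathbf v_k\|^2-\sum_{j\ne k}|\mathbf y_k^\dagger\mathbf H_{kj}\mathbf v_j|^2\Big).\tag{5}$$

For fixed $\mathbf V$, it is, up to a constant, the sum of the quadratic transforms of the forward SINRs. For fixed $\mathbf Y$, the same holds for the reverse SINRs, with $\mathbf V$ as the auxiliary variable. Without its two normalizations, Algorithm 1 would thus be block coordinate ascent on $f_q$, in the manner of [1], [7].

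The transform also shows what normalization can do. Suppose that an interferer of power $\beta$ arrives from direction $\mathbf c$, so that $\mathbf B=\mathbf B_0+\beta\mathbf c\mathbf c^\dagger$. The left side of (3) is affine in $\beta$ with slope $-|\mathbf c^\dagger\mathbf y|^2$. Its maximum over $\mathbf y$ is therefore convex in $\beta$, and $|\mathbf c^\dagger\mathbf y^\star|^2$ is nonincreasing in $\beta$. The auxiliary variable always backs away from a growing interferer.

The interfering transmitter, however, responds to $|\mathbf c^\dagger\mathbf y^\star|^2/\|\mathbf y^\star\|^2$. When a second interferer colors $\mathbf B_0$, the denominator can shrink faster than the numerator. The normalized filter then turns *toward* an interferer that grows, the transmitter retreats, and the filter turns away again. Section IV makes this feedback strong enough to sustain an oscillation.

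## III. Convergence

We first treat the topologies for which the two directions share an objective.

*Theorem 1 (Matching Topologies):* Let $\mathcal E$ be a matching. For any numbers of antennas, any channel with topology $\mathcal E$, any $P>0$, and any admissible start, the vectors $\mathbf u_k$ and $\mathbf v_k$ in Algorithm 1 converge to a fixed point. In particular, the algorithm converges in every two-user network.

*Proof:* See Appendix A. ∎

The underlying observation is elementary. In a matching, each interference term occupies one forward denominator and one reverse denominator by itself, so that

$$\Phi(\mathbf U,\mathbf V):=\prod_k\gamma_k=\frac{\prod_k|\mathbf u_k^\dagger\mathbf H_{kk}\mathbf v_k|^2}{\nu^{K-|\mathcal E|}\prod_{(k,j)\in\mathcal E}\big(\nu+|\mathbf u_k^\dagger\mathbf H_{kj}\mathbf v_j|^2\big)}=\prod_k\bar\gamma_k.\tag{6}$$

Both steps therefore increase $\Phi$. Lemma 1 allows us to pass from convergence of $\Phi$ to convergence of the beamformers by the Łojasiewicz argument of [8], [9].

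## IV. Oscillation

### A. Reduction to a Scalar Map

Our examples confine the iteration to a curve. Write $\theta=(\{\mathbf H_{kj}\},\nu)$ for the network parameters. We allow $\nu=0$, which is the limit of infinite power. The *domain* of $T_\theta$ consists of the admissible points for which all matrices in (1) are invertible during the iteration. The set of pairs $(\theta,\mathbf V)$ with $\mathbf V$ in this domain is relatively open, and $T$ is continuous on it.

*Lemma 2 (Persistent Oscillation):* Suppose that a network $\theta_0$ has the following properties.

1. There is a continuously embedded curve $\mathbf V(s)$, $0<s<1$, in the domain of $T_{\theta_0}$, and $T_{\theta_0}$ maps its entire domain into this curve.
2. On the curve, $T_{\theta_0}(\mathbf V(s))=\mathbf V(F(s))$, where $F:[0,1]\to(0,1)$ is smooth and strictly decreasing.
3. The function $F$ has a fixed point $s^\star$ with $F'(s^\star)<-1$.

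Then the algorithm for $\theta_0$ fails to converge from almost every start. For each $\delta>0$, there is a neighborhood of $\theta_0$ throughout which it fails from a random start with probability at least $1-\delta$.

*Proof:* See Appendix B. ∎

### B. Three-User Network

Let $K=3$ and $P=1$, with two antennas per terminal. Take

$$\mathbf H_{11}=\begin{bmatrix}301&0\\10&0\end{bmatrix},\quad\mathbf H_{12}=\begin{bmatrix}\sqrt{201}&0\\0&0\end{bmatrix},\quad\mathbf H_{13}=\begin{bmatrix}20&0\\1&0\end{bmatrix},$$

$$\mathbf H_{22}=\begin{bmatrix}203&1\\0&0\end{bmatrix},\quad\mathbf H_{33}=\begin{bmatrix}1&0\\0&0\end{bmatrix},\tag{7}$$

and let the other four matrices be zero.

*Theorem 2 (Counterexample):* On the channel (7), Algorithm 1 fails to converge from almost every start. For each $\delta>0$, it fails with probability at least $1-\delta$ on all channels in a neighborhood of (7), where all nine complex matrices may be perturbed.

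*Proof:* From any admissible point, Step 1 gives $\mathbf u_2\propto\mathbf u_3\propto\mathbf e_1$. In Step 2, the matrices $\bar{\mathbf B}_1$ and $\bar{\mathbf B}_3$ are diagonal, so $\mathbf v_1\propto\mathbf v_3\propto\mathbf e_1$. Furthermore, $\bar{\mathbf B}_2=\mathrm{diag}(1+\alpha,1)$ with $\alpha=201|u_{1,1}|^2$, which gives

$$\mathbf v_2\propto(203,\ 1+\alpha)^\top.\tag{8}$$

The image of $T$ therefore lies on the curve

$$\mathbf v_1=\mathbf v_3=\mathbf e_1,\qquad\mathbf v_2=(\sqrt{1-s},\sqrt s)^\top,\qquad0<s<1,\tag{9}$$

all of whose points are admissible. On this curve,

$$\mathbf B_1=\begin{bmatrix}602-201s&20\\20&2\end{bmatrix},\qquad\mathbf B_1\begin{bmatrix}1\\-5s\end{bmatrix}=(2-s)\begin{bmatrix}301\\10\end{bmatrix}.$$

The auxiliary variable of receiver 1 is thus

$$\mathbf y_1^\star=\frac{1}{2-s}(1,\ -5s)^\top.\tag{10}$$

Normalizing it gives $\alpha(s)=201/(1+25s^2)$. By (8),

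$$F(s)=\frac{(1+\alpha(s))^2}{203^2+(1+\alpha(s))^2}.\tag{11}$$

This function is strictly decreasing and maps $[0,1]$ into $(0,1)$. At $s=1/5$ we have $1+\alpha=203/2$, so

$$F(1/5)=\frac15,\qquad F'(1/5)=-\frac85\cdot\frac{201}{203}<-1.$$

Lemma 2 now applies. ∎

Equation (10) exhibits the mechanism of Section II-C. As the interfering power $1-s$ grows, the leakage $201/(2-s)^2$ of the auxiliary variable decreases, whereas the normalized leakage $\alpha(s)$ increases. The oscillation is also visible in the performance, because the SINR of user 1 after Step 1 is

$$\gamma_1=50+\frac{201}{2-s}.\tag{12}$$

Theorems 1 and 2 together give a complete classification.

*Corollary 1 (Classification of Topologies):* Fix $P>0$, and let every terminal have at least two antennas. Algorithm 1 converges for all channels with topology $\mathcal E$ and all admissible starts if and only if $\mathcal E$ is a matching. If $\mathcal E$ is not a matching, then for each $\delta>0$ there is a nonempty open set of channels with topology $\mathcal E$ on which it fails with probability at least $1-\delta$.

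*Proof:* Theorem 1 covers matchings. For the converse, scaling all channels by $1/\sqrt P$ reduces the problem to $P=1$.

Suppose first that two pairs in $\mathcal E$ share a receiver. Assign (7), padded with zeros, to the three users involved. Give every other user the direct channel $\mathbf E_{11}$, and set all remaining cross channels to zero. The hypotheses of Lemma 2 continue to hold.

Suppose next that two pairs share a transmitter. Use the reciprocal of (7), whose channel from $k$ to $j$ is $\mathbf H_{kj}^\dagger$. Its iteration is Step 2 followed by Step 1 of the original network. By (8)–(10), it maps every admissible point to the curve $\mathbf u_1\propto(1,-5s)^\top$, $\mathbf u_2=\mathbf u_3=\mathbf e_1$, and it acts there by the same $F$. Padding as before, we can again apply Lemma 2. ∎

In particular, for $K\ge3$ and any fixed $P$, non-convergence has positive probability under independent Rayleigh fading.

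### C. High-SNR Regime

The open set in Corollary 1 depends on $P$. With four users, a single open set works for all large $P$.

*Theorem 3:* Let $K\ge4$, with two antennas per terminal. For each $\delta>0$, there are a nonempty open set of channels and a number $P_0$ such that Algorithm 1 fails to converge with probability at least $1-\delta$ for every channel in the set and every $P\ge P_0$.

*Proof:* We verify the hypotheses of Lemma 2 at $\nu=0$. For $K=4$, take the following matrices $\mathbf H_{kj}$.

| | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|
| $k=1$ | $10\mathbf E_{11}+\mathbf E_{21}$ | $5\mathbf E_{11}$ | $5\mathbf E_{11}+\mathbf E_{21}$ | $\mathbf 0$ |
| $k=2$ | $\mathbf E_{12}$ | $25\mathbf E_{11}+\mathbf E_{12}$ | $\mathbf E_{21}$ | $\mathbf E_{11}$ |
| $k=3$ | $\mathbf E_{21}$ | $\mathbf E_{12}$ | $\mathbf E_{11}$ | $\mathbf E_{12}$ |
| $k=4$ | $\mathbf E_{11}$ | $\mathbf E_{21}$ | $\mathbf E_{12}$ | $\mathbf E_{11}$ |

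Every matrix in (1) except $\mathbf B_1$ is diagonal. Throughout the domain, all updated beamformers other than $\mathbf u_1$ and $\mathbf v_2$ are therefore proportional to $\mathbf e_1$. Also, $\bar{\mathbf B}_2=\mathrm{diag}(25|u_{1,1}|^2,1)$, so $\mathbf v_2\propto(|u_{1,1}|^{-2},1)^\top$. The image of $T$ thus lies on the curve (9), extended by $\mathbf v_4=\mathbf e_1$.

On this curve,

$$\mathbf B_1=\begin{bmatrix}50-25s&5\\5&1\end{bmatrix},\quad\mathbf B_2=\mathbf I,\quad\mathbf B_3=\mathrm{diag}(s,1),\quad\mathbf B_4=\mathrm{diag}(1,1-s),$$

and all four matrices are invertible. Since $\mathbf B_1(1,-5s)^\top=5(1-s)(10,1)^\top$, we obtain $\mathbf u_1\propto(1,-5s)^\top$. Consequently,

$$\bar{\mathbf B}_1=\bar{\mathbf B}_4=\mathbf I,\quad\bar{\mathbf B}_2=\mathrm{diag}\Big(\frac{25}{1+25s^2},1\Big),\quad\bar{\mathbf B}_3=\mathrm{diag}\Big(\frac{25(1-s)^2}{1+25s^2},1\Big),$$

which are invertible too. The scalar map is

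$$F(s)=\frac{1}{1+(1+25s^2)^2}.$$

It is strictly decreasing, with $F(1/5)=1/5$ and $F'(1/5)=-8/5$. The neighborhood supplied by Lemma 2 contains the product of an open set of channels and an interval $0\le\nu\le1/P_0$.

For each additional user $m>4$, put $\mathbf H_{mm}=\mathbf H_{2m}=\mathbf H_{m1}=\mathbf E_{11}$, $\mathbf H_{3m}=\mathbf E_{12}$, and $\mathbf H_{m3}=\mathbf E_{21}$, with all other new links zero. Then $\mathbf B_m$ and $\bar{\mathbf B}_m$ are diagonal and equal $\mathbf I$ on the curve. The only other effect is to add nonnegative diagonal terms to $\mathbf B_2$, $\mathbf B_3$, $\bar{\mathbf B}_1$, and $\bar{\mathbf B}_3$. The argument is therefore unchanged. ∎

### D. Numerical Example

The following table evaluates (11) and (12), starting from $s=1/4$.

| Iteration | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $s$ | 0.250 | 0.133 | 0.324 | 0.072 | 0.437 | 0.030 | 0.486 | 0.021 | 0.492 |
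| $\gamma_1$ | 164.9 | 157.6 | 169.9 | 154.2 | 178.6 | 152.0 | 182.8 | 151.6 | 183.3 |

The orbit approaches a cycle of period two, along which the SINR of user 2 swings by about 2.8 dB. The two cross links in (7) have gains of about 23 dB and 26 dB relative to the noise. The scale of the direct channels has no effect on the iteration.

Only $\mathbf u_1$ and $\mathbf v_2$ move after the first iteration. Updating the users one at a time therefore leads to the same recursion (11).

## V. Computational Complexity

### A. Problem Statement

Given that the algorithm may oscillate, one could hope to test for convergence in advance, or to reach its fixed points by another method such as damping. Both tasks are hard in general.

Call an admissible $\mathbf V$ an *$\epsilon$-fixed point* if one iteration changes each projector $\mathbf v_k\mathbf v_k^\dagger$ by at most $\epsilon$ in norm. In the next two theorems, $P=1$, all terminals have two antennas, and the channel entries are integers of magnitude $O(K^2)$.

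*Theorem 4:* Given a network and an admissible start, deciding whether Algorithm 1 converges is PSPACE-hard.

*Theorem 5:* There is a constant $\epsilon>0$ such that finding an $\epsilon$-fixed point is PPAD-hard, even for networks that are guaranteed to have an exact fixed point.

Both proofs use one construction, which turns the iteration into a Boolean network.

### B. Logic Cells

Put $L=100$ and $g=L^{12}$. Consider $n$ *cells*. Cell $i$ has a set $\mathcal N_i$ of one or two inputs, with $i\notin\mathcal N_i$, and a threshold $\tau_i\in\{1,L^5\}$. Introduce two users $i$ and $i'$ for each cell, and one further user $0$. The nonzero channels are

$$\begin{aligned}&\mathbf H_{00}=\mathbf E_{11},&&\mathbf H_{ii}=g\tau_i\mathbf E_{11}+\mathbf E_{21},&&\mathbf H_{i'i'}=L^8\mathbf E_{11}+n^2g^2\mathbf E_{12},\\&\mathbf H_{ii'}=L^6\mathbf E_{11},&&\mathbf H_{0i'}=ng\mathbf E_{12},&&\mathbf H_{ij'}=g\mathbf E_{12}\quad(j\in\mathcal N_i).\end{aligned}\tag{13}$$

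All matrices in (1) are diagonal, and every updated beamformer other than $\mathbf u_i$ and $\mathbf v_{i'}$ is proportional to $\mathbf e_1$. Define

$$q_i=|v_{i',2}|^2,\qquad p_i=|u_{i,1}|^2,\qquad x_i=g\sum_{j\in\mathcal N_i}q_j.$$

In Step 1, $\mathbf B_i=\mathrm{diag}(g\sigma_i,1)$ and $\mathbf u_i\propto(\tau_i/\sigma_i,1)^\top$. Thus

$$p_i=\frac{1}{1+\sigma_i^2/\tau_i^2},\qquad\sigma_i=x_i+1-q_i+\frac1g\in[x_i,x_i+2].\tag{14}$$

In Step 2, $\bar{\mathbf B}_{i'}=\mathrm{diag}(1+gp_i,\ n^2g^2\omega_i)$, where

$$\omega_i=1+\frac1{n^2}\Big(g^{-2}+\sum_{k:\,i\in\mathcal N_k}p_k\Big)\in[1,2].\tag{15}$$

Hence $\mathbf v_{i'}\propto(\rho_i,1)^\top$, and the new value of $q_i$ is

$$q_i^+=\frac1{1+\rho_i^2},\qquad\rho_i=\frac{L^8\omega_i}{1+gp_i}.\tag{16}$$

The cells that read cell $i$ act back on it only through the bounded factor $\omega_i$. This gives the following one-way behavior.

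*Lemma 3 (Cell Response):* For every admissible $\mathbf V$:

(a) If $x_i\le\tau_iL-2$, then $q_i^+\ge1-16L^{-4}$.

(b) If $x_i\ge\tau_iL^5$, then $q_i^+\le4L^{-12}$.

*Proof:* In case (a), $\sigma_i\le\tau_iL$, so $p_i\ge1/(2L^2)$ and $\rho_i\le4L^{-2}$. In case (b), $p_i\le L^{-10}$, so $1+gp_i\le2L^2$ and $\rho_i\ge L^6/2$. Both claims follow from (16). ∎

Call a cell *low* if $q_i\le5L^{-12}$ and *high* if $q_i\ge1/2$. If all inputs of cell $i$ are low, then $x_i\le10$ and case (a) applies. If some input is high, then $x_i\ge L^{12}/2$ and case (b) applies. For either threshold, the cell thus computes the NOR of its inputs.

### C. Deciding Convergence

*Proof of Theorem 4:* Take $\tau_i=L^5$ for all cells. For $\boldsymbol\xi\in\{0,1\}^n$, let $\mathcal Q(\boldsymbol\xi)$ be the box of vectors $\mathbf q\in[0,1]^n$ that are low where $\xi_i=0$ and high where $\xi_i=1$. By Lemma 3, one iteration maps $\mathcal Q(\boldsymbol\xi)$ into $\mathcal Q(\boldsymbol\xi^+)$, where $\boldsymbol\xi^+$ is the synchronous NOR update. If the Boolean orbit is not eventually constant, the algorithm cannot converge.

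Conversely, suppose that $\boldsymbol\xi^+=\boldsymbol\xi$. We show that $\mathbf q\mapsto\mathbf q^+$ is a contraction on $\mathcal Q(\boldsymbol\xi)$. Differentiate along any direction with $\|d\mathbf q\|_\infty\le1$. By (14), $|d\sigma_i|\le3g$ and

$$|d\log p_i|=2(1-p_i)|d\sigma_i|/\sigma_i.$$

If all inputs are low, then $\sigma_i\le12$ and $1-p_i\le\sigma_i^2/L^{10}$, so this quantity is at most $72L^2$. Otherwise $\sigma_i\ge g/2$, and it is at most $12$. Equations (15) and (16) then give $|d\log\rho_i|\le144L^2$. Lemma 3 gives $q_i^+(1-q_i^+)\le16L^{-4}$, and therefore

$$|dq_i^+|=2q_i^+(1-q_i^+)|d\log\rho_i|\le4608L^{-2}<\tfrac12.$$

Since the box is convex, the map is a contraction. The algorithm thus converges exactly when the Boolean orbit is eventually constant.

It remains to show that this Boolean question is PSPACE-hard. The argument is standard for automata networks; see [11] for related results. Take a deterministic polynomial-space machine that decides a PSPACE-complete language. Modify it to remain stationary after accepting and to flip one bit forever after rejecting. Its one-step map has a circuit of polynomial size.

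Storing every bit together with its complement makes this circuit monotone, and inserting copy gates makes it layered. Each AND, OR, or copy gate is realized by two layers of NOR gates with one or two inputs. Identifying the output layer with the input layer gives a ring of $D\ge2$ layers.

Initialize every layer with the values that the circuit computes on the initial configuration. At time $t$, the input layer holds the configuration after $\lceil t/D\rceil$ machine steps, and the other layers are determined by its recent values. The orbit is eventually constant if and only if the machine accepts. Finally, the initial Boolean state is realized by the admissible choices $\mathbf v_{i'}\in\{\mathbf e_1,\mathbf e_2\}$, with all other transmit beamformers equal to $\mathbf e_1$. ∎

### D. Computing a Fixed Point

We use the Pure-Circuit problem, which Deligkas, Fearnley, Hollender, and Melissourgos [10] proved to be PPAD-complete. An instance consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. The task is to assign a value in $\{0,1,\bot\}$ to every node so that two kinds of constraint hold:

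- A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.

*Proof of Theorem 5:* Create a cell with threshold $L^5$ for each node. The output cell of a NOR gate reads the two inputs of that gate. For each PURIFY gate, add two intermediate cells that read its input, with thresholds $1$ and $L^5$. Each of the two output cells reads one of these intermediate cells.

The map (14)–(16) is continuous on $[0,1]^n$, so Brouwer's theorem gives a fixed point $\mathbf q$. The beamformers $\mathbf v_{i'}=(\sqrt{1-q_i},\sqrt{q_i})^\top$, with all others equal to $\mathbf e_1$, then form an exact fixed point of Algorithm 1.

Now take $\epsilon=L^{-12}$ and any $\epsilon$-fixed point. Since $|q_i^+-q_i|\le\epsilon$, a cell is high in case (a) of Lemma 3 and low in case (b). Assign $0$ to low cells, $1$ to high cells, and $\bot$ to the rest. All NOR constraints hold.

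Consider a PURIFY gate. A low or high input is negated twice and so is reproduced at both outputs. For an arbitrary input, the two intermediate cells share the same value $x$ in (14). If $x\ge L^5$, the cell with threshold $1$ is low. Otherwise $x\le L^6-2$, and the cell with threshold $L^5$ is high. At least one output is therefore low or high, and the assignment solves the instance. ∎

## VI. Conclusion

This paper settles the convergence question for the Max-SINR algorithm, whose steps can be viewed as normalized quadratic transforms. With one stream per user, a common power, and at least two antennas per terminal, convergence is guaranteed exactly when the interfering links form a matching. Otherwise the algorithm can oscillate robustly, already with three users. In general networks, no polynomial-time method can find its approximate fixed points unless every problem in PPAD is solvable in polynomial time.

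The negative results also apply to the multistream algorithm, which contains Algorithm 1 as a special case. We have not treated two-user networks with several streams or unequal powers. We also leave open whether oscillation persists as $P\to\infty$ on an open set of three-user channels.

## Appendix A
## Proof of Theorem 1

Let $\mathbf z_m$ be the pair $(\mathbf U,\mathbf V)$ after $m\ge1$ half-iterations, and put $d_m=\|\mathbf z_{m+1}-\mathbf z_m\|$. All matrices in (1) lie between $\nu\mathbf I$ and $\Lambda\mathbf I$ for a constant $\Lambda$. Since $\mathbf u_k^\dagger\mathbf H_{kk}\mathbf v_k>0$ at $\mathbf z_m$, Lemma 1 applies to every beamformer in the next update. Summing (4) and using (6) gives

$$\log\Phi(\mathbf z_{m+1})-\log\Phi(\mathbf z_m)\ge\frac{\nu}{4\Lambda}d_m^2.$$

The bounded sequence $\Phi(\mathbf z_m)$ thus increases to a limit $\Phi_\infty$. Put $r_m=\Phi_\infty-\Phi(\mathbf z_m)$. Because $\Phi(\mathbf z_m)\ge\Phi(\mathbf z_1)>0$, there is $c_1>0$ such that

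$$r_m-r_{m+1}\ge c_1d_m^2.\tag{17}$$

Extend $\Phi$ to nonzero vectors by normalizing each argument. The extension is real analytic, and its gradient is Lipschitz on the product of unit spheres. At $\mathbf z_{m+1}$, the gradient with respect to the block just updated vanishes. The gradient with respect to the other block vanishes at $\mathbf z_m$. Hence

$$\|\nabla\Phi(\mathbf z_{m+1})\|\le c_2d_m.\tag{18}$$

If some $r_m$ is zero, (17) shows that the sequence is constant from then on. Assume therefore that all $r_m$ are positive.

The Łojasiewicz inequality (see [8]) states that, near any point $\mathbf z^\ast$, a real-analytic function satisfies $|\Phi(\mathbf z)-\Phi(\mathbf z^\ast)|^\kappa\le C\|\nabla\Phi(\mathbf z)\|$ for some $\kappa\in(0,1)$ and $C>0$. The cluster points of $\{\mathbf z_m\}$ form a compact set on which $\Phi=\Phi_\infty$. Cover this set by finitely many such neighborhoods, and take the largest exponent. By (18), we obtain $r_m^\kappa\le c_3d_{m-1}$ for all large $m$.

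Concavity of $r\mapsto r^{1-\kappa}$ and (17) now yield

$$r_m^{1-\kappa}-r_{m+1}^{1-\kappa}\ge(1-\kappa)\frac{r_m-r_{m+1}}{r_m^\kappa}\ge c_4\frac{d_m^2}{d_{m-1}}\ge c_4(2d_m-d_{m-1})$$

with $c_4>0$. Summing over $m$ shows that $\sum_md_m<\infty$, so $\mathbf z_m$ converges. The limit has $\Phi>0$, so both updates are continuous there, and it is a fixed point. ∎

## Appendix B
## Proof of Lemma 2

Write $T_0=T_{\theta_0}$. For $\mathbf V$ in its domain, define $\varphi(\mathbf V)$ by $T_0(\mathbf V)=\mathbf V(\varphi(\mathbf V))$. The function $\varphi$ is continuous.

First, almost every $\mathbf V$ lies in the domain and satisfies $\varphi(\mathbf V)\ne s^\star$. Indeed, the output projectors are rational functions of the real and imaginary parts of the input projectors. The complement of the domain and the set $\{T_0(\mathbf V)=\mathbf V(s^\star)\}$ are therefore contained in the zero set of a polynomial. This polynomial can be chosen nonzero at a point $\mathbf V(s)$ with $s\ne s^\star$, since that point belongs to neither set. As $\mathcal V$ is a connected real-analytic manifold, the zero set has measure zero.

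Second, for all sufficiently small $\eta>0$, the hypotheses give

$$F(s^\star-\eta)>s^\star+\eta,\qquad F(s^\star+\eta)<s^\star-\eta,\qquad F([0,1])\subset(\eta,1-\eta).$$

Put $\mathcal J_-=[\eta,s^\star-\eta]$ and $\mathcal J_+=[s^\star+\eta,1-\eta]$. Since $F$ is decreasing, it maps each of these intervals into the interior of the other. Every $s\in(0,1)$ other than $s^\star$ belongs to one of them once $\eta$ is small enough. Any start with $\varphi(\mathbf V)\ne s^\star$ thus alternates between the disjoint compact arcs $\mathbf V(\mathcal J_-)$ and $\mathbf V(\mathcal J_+)$. This proves the first assertion.

Third, choose a compact set $\mathcal C$ of such starts with probability at least $1-\delta$. Fix $\eta$ so small that $\varphi(\mathcal C)\subset\mathcal J_-\cup\mathcal J_+$. Let $\mathcal U_\pm$ be the closed $\varrho$-neighborhoods of $\mathbf V(\mathcal J_\pm)$ in $\mathcal V$. For small $\varrho>0$, these neighborhoods are disjoint, lie in the domain, and satisfy $\varphi(\mathcal U_\pm)\subset\mathcal J_\mp$.

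By compactness, for all $\theta$ near $\theta_0$, the map $T_\theta$ is defined on $\mathcal C\cup\mathcal U_-\cup\mathcal U_+$ and differs there from $T_0$ by less than $\varrho$. Therefore

$$T_\theta(\mathcal C)\subset\mathcal U_-\cup\mathcal U_+,\qquad T_\theta(\mathcal U_\pm)\subset\mathcal U_\mp.$$

Every orbit that starts in $\mathcal C$ alternates between two disjoint compact sets and cannot converge. ∎

## References

[1] K. Shen and W. Yu, "Fractional programming for communication systems—Part I: Power control and beamforming," *IEEE Trans. Signal Process.*, vol. 66, no. 10, 2018.

[2] K. Gomadam, V. R. Cadambe, and S. A. Jafar, "A distributed numerical approach to interference alignment and applications to wireless interference networks," *IEEE Trans. Inf. Theory*, vol. 57, no. 6, 2011. Preliminary version in *Proc. IEEE GLOBECOM*, 2008.

[3] S. W. Peters and R. W. Heath, Jr., "Cooperative algorithms for MIMO interference channels," *IEEE Trans. Veh. Technol.*, vol. 60, no. 1, 2011.

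[4] D. A. Schmidt, C. Shi, R. A. Berry, M. L. Honig, and W. Utschick, "Comparison of distributed beamforming algorithms for MIMO interference networks," *IEEE Trans. Signal Process.*, vol. 61, no. 13, 2013.

[5] C. Wilson and V. V. Veeravalli, "A convergent version of the Max SINR algorithm for the MIMO interference channel," *IEEE Trans. Wireless Commun.*, vol. 12, no. 6, 2013.

[6] J. Park, Y. Sung, and H. V. Poor, "On beamformer design for multiuser MIMO interference channels," arXiv preprint, 2010.

[7] Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, "An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel," *IEEE Trans. Signal Process.*, vol. 59, no. 9, 2011.

[8] P.-A. Absil, R. Mahony, and B. Andrews, "Convergence of the iterates of descent methods for analytic cost functions," *SIAM J. Optim.*, vol. 16, no. 2, 2005.

[9] H. Attouch and J. Bolte, "On the convergence of the proximal algorithm for nonsmooth functions involving analytic features," *Math. Program.*, vol. 116, 2009.

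[10] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos, "Pure-Circuit: Strong inapproximability for PPAD," in *Proc. IEEE FOCS*, 2022.

[11] E. Goles, P. Montealegre, V. Salo, and I. Törmä, "PSPACE-completeness of majority automata networks," *Theoret. Comput. Sci.*, vol. 609, 2016.
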